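\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage[margin=23mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\twr}{twr}

\title{On the entropy threshold for bit-fixing extractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\ext(n,k)$ be the largest $m$ for which the cube $\{0,1\}^n$ has a colouring with $2^m$ colours that is nearly equidistributed on every $k$-dimensional subcube. Such a colouring is called an extractor for bit-fixing sources.

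Cohen and Shinkar proved that $\ext(n,k)$ is logarithmic in $k$ when $k$ is below a power of $\log^* n$, and that it is $k-O(1)$ when $k$ is slightly above $\log\log n$. They asked what happens in between. We show that the logarithmic regime ends at $k=(\log^* n)^{\Theta(1)}$: for all $k\geq C(\log^* n)^8$, one can extract $\Omega(k^{1/3}/(\log^* n)^{4/3})$ bits with exponentially small error.

For zero-fixing sources, we show that it ends at $k=(\log^* n)^{1+o(1)}$, and that from then on one can extract $\Omega(k/\log^* n)$ bits.
\end{abstract}

\section{Introduction}

\subsection{Bit-fixing sources}

Turning an imperfect random string into a shorter, almost uniform one is a basic task in Theoretical Computer Science. In one of the oldest models, which goes back to the 1980s (see \cite{CGH}), some of the bits are uniformly random and the others have been fixed by an adversary. We are not told which bits are which.

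\begin{definition}
An \emph{$(n,k)$-bit-fixing source} is a uniformly random point $X$ of a $k$-dimensional subcube of $\{0,1\}^n$. A function $F:\{0,1\}^n\to\{0,1\}^m$ is an \emph{extractor with error $\eps$} for a class of sources if, for each $X$ in the class, $F(X)$ is within total variation distance $\eps$ of the uniform distribution. We write $\ext(n,k)$ for the largest $m$ for which $(n,k)$-bit-fixing sources have an extractor with error $1/4$.
\end{definition}

Kamp and Zuckerman \cite{KZ} showed that $\ext(n,k)\geq(\frac12-o(1))\log k$, however large $n$ is. (Logarithms are to base $2$.) A random function extracts almost all of the $k$ bits when $k$ is sufficiently large compared to $\log n$, but Reshef and Vadhan \cite{RV} proved that it fails to be an extractor when $k$ is sublogarithmic.

Cohen and Shinkar \cite{CS} went well below $\log n$, and also found that the logarithmic output length cannot always be improved. Let $\twr_0(x)=x$ and $\twr_{i+1}(x)=2^{\twr_i(x)}$, and let $\log^* n$ be the least $h$ with $n\leq\twr_h(1)$.

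\begin{theorem}[Cohen and Shinkar \cite{CS}]\label{thm:CS}
If $n$ exceeds a tower of twos of height $k^2$, then $\ext(n,k)\leq\frac12\log k+O(1)$. If $k\geq(1+o(1))\log\log n$, then $\ext(n,k)=k-O(1)$.
\end{theorem}

They asked how the number of extractable bits behaves between these two ranges, and whether there is a threshold. We study the following form of their question.

\begin{problem}\label{prob:main}
How large must $k$ be, in terms of $n$, before $\ext(n,k)$ ceases to be logarithmic in $k$ and becomes polynomial in $k$?
\end{problem}

Pudl\'ak and R\"odl \cite{PR} and Pudl\'ak, R\"odl and Sales \cite{PRS} related this question to Ramsey Theory. They noted that the usual sources of tower-type bounds, stepping up and shift graphs, do not seem to cope with a large number of bits fixed to $1$. We know of no published improvement on the bound $(1+o(1))\log\log n$.

Our main result answers Problem \ref{prob:main} up to a constant power. The impossibility result in Theorem~\ref{thm:CS} turns out to have the right scale.

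\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that whenever $n\geq2$ and $C(\log^* n)^8\leq k\leq n$, there is an extractor $F:\{0,1\}^n\to\{0,1\}^m$ with error $2^{-m}$ for $(n,k)$-bit-fixing sources, where
$$m\geq \frac{c\,k^{1/3}}{(\log^* n)^{4/3}}\geq k^{1/6}.$$
\end{theorem}

\subsection{Zero-fixing sources}

A bit-fixing source is \emph{zero-fixing} if all its fixed bits are $0$. Define $\ext_0(n,k)$ in the same way as $\ext(n,k)$, but for zero-fixing sources, so that $\ext(n,k)\leq\ext_0(n,k)$. These sources were introduced in \cite{CS}, where the upper bound in Theorem \ref{thm:CS} is proved for $\ext_0$.

\begin{remark}\label{rem:upper}
The range of that upper bound was extended in \cite{PR}. We recall why $\ext_0(n,k)=O(\log k)$ when $2\leq k\leq\frac12\log^* n$ and $n$ is large. View an extractor $F$ as a function on subsets of an ordered $n$-element set, and note that $m\leq k$. Colour each $k$-set by the values of $F$ on its non-empty initial segments, using at most $2^{k^2}$ colours. By the bound of Erd\H{o}s and Rado \cite{ER}, there is a homogeneous set of size $2k$ once $n\geq\twr_{k+O(\log^* k)}(1)$. On the subsets of its first $k$ elements, $F$ depends only on the size of the subset, and so takes at most $k+1$ values.
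\end{remark}

Pudl\'ak and R\"odl \cite{PR} proved that $\ext_0(n,k)\geq c_hk$ when $n\leq\twr_h(k)$, for each fixed $h$ and large $k$. Their constant $c_h$ decays exponentially in $h$. We obtain a constant of order $1/h$.

\begin{theorem}\label{thm:zero}
There are absolute constants $c,C>0$ such that whenever $h\geq1$ and $Ch\log(2h)\leq k\leq n\leq\twr_h(k)$, there is an extractor with $m\geq ck/h$ output bits and error $2^{-m}$ for $(n,k)$-zero-fixing sources.
\end{theorem}

Taking $h=\log^* n$ and combining the results above, we get the following picture.

\begin{corollary}\label{cor:threshold}
Fix $\eps>0$, and let $k=k(n)\leq n$ tend to infinity with $n$.
\begin{enumerate}[label=(\alph*)]
\item If $k\leq\frac12\log^* n$, then both $\ext(n,k)$ and $\ext_0(n,k)$ are $\Theta(\log k)$.
\item If $k\geq(\log^* n)^{1+\eps}$, then $\ext_0(n,k)=k^{\Theta(1)}$.
\item If $k\geq C(\log^* n)^8$, then $\ext(n,k)=k^{\Theta(1)}$.
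\end{enumerate}
\end{corollary}

Section \ref{sec:zero} contains the short proof of Theorem \ref{thm:zero}, together with a lemma that is used for both theorems. Theorem \ref{thm:main} is proved in Section \ref{sec:bit}. In Section \ref{sec:concluding} we describe what remains open.

\section{Bounds for zero-fixing sources}\label{sec:zero}

We write $[n]=\{0,\dots,n-1\}$ and identify $\{0,1\}^n$ with the family of subsets of $[n]$. For distinct non-negative integers $a$ and $b$, let $\delta(a,b)\geq0$ be the position of the most significant binary digit in which they differ. We shall use the two standard properties behind the stepping-up method (see \cite{EHR}). If $a_1,\dots,a_\ell$ is strictly monotone, then
\begin{equation}\label{eq:delta}
\delta(a_i,a_{i+1})\neq\delta(a_{i+1},a_{i+2})
\qquad\text{and}\qquad
\delta(a_i,a_{i'})=\max_{i\leq t<i'}\delta(a_t,a_{t+1})\quad(i<i').
\end{equation}

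As in \cite{CS,PR}, our extractors have two stages. The first is a colouring $W$ that takes each value with small probability on every source, and for which $W(X)$ has few possible distributions. The second is supplied by the following well-known fact.

\begin{lemma}\label{lem:hash}
Let $m\geq1$, and let $\mathcal D$ be a family of at most $2^{2^m}$ probability distributions on a finite set $\Omega$, none of which gives a point probability more than $2^{-4m}$. Then some $G:\Omega\to\{0,1\}^m$ is an extractor with error $2^{-m}$ for $\mathcal D$.
\end{lemma}

\begin{proof}
Choose $G$ uniformly at random, and fix $\nu\in\mathcal D$ and $E\subset\{0,1\}^m$. Since $\sum_\omega\nu(\omega)^2\leq2^{-4m}$, Hoeffding's inequality shows that $\nu(G^{-1}(E))>2^{-m}|E|+2^{-m}$ has probability at most $\exp(-2\cdot4^m)$. There are at most $4^{2^m}$ pairs $(\nu,E)$, so with positive probability this happens for none of them.
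\end{proof}

For zero-fixing sources we follow \cite{PR} in recording the colours of consecutive windows of $X$ under a proper colouring of a shift graph. We use the colouring of Cole and Vishkin \cite{CV}. The gain comes from the observation that one extra element shifts all later windows by one place.

\begin{proof}[Proof of Theorem \ref{thm:zero}]
For $a\neq b$, let $\gamma(a,b)=2\delta(a,b)$ if $a>b$, and $\gamma(a,b)=2\delta(a,b)+1$ if $a<b$. If $\delta(a,b)=\delta(b,b')$, then $a<b$ holds exactly when $b>b'$. Hence $\gamma(a,b)\neq\gamma(b,b')$ whenever both are defined. So applying $\gamma$ to the consecutive pairs of a sequence with distinct neighbouring terms gives another such sequence. Let $W(X)$ be the result of doing this $h$ times to the increasing enumeration of $X$; it is empty if $|X|\leq h$. The $i$th term of $W(X)$ is determined by the $i$th to $(i+h)$th elements of $X$.

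Let $X$ be a uniformly random subset of a $k$-set $M$, and fix a possible value $\omega$ of $W$. Cut an initial segment of $M$ into $s=\lfloor k/(2h+2)\rfloor$ consecutive blocks, each consisting of a first element and $2h+1$ others. Expose $X$ block by block.

With probability $1/2$, the set $X$ contains at least $h+1$ of the $2h+1$ other elements of the current block. The first $h+1$ of these determine a term of $W(X)$. This term lies in one of two consecutive positions, according to whether the first element of the block is in $X$. Neighbouring terms of $\omega$ are distinct, so at least one of the two outcomes is inconsistent with $W(X)=\omega$. Therefore
$$\Prob(W(X)=\omega)\leq(3/4)^s\leq2^{-4m},\qquad\text{where }m=\lfloor s/10\rfloor.$$

It remains to count the distributions. Let $L_0=M$ and $L_{j+1}=\{\gamma(a,b):a,b\in L_j,\ a\neq b\}$. By induction, $L_j\subset[4\twr_{h-j}(k)]$. Moreover, $L_j$ is covered by at most $k$ pairs of the form $\{2u,2u+1\}$. Indeed, if this holds for $L_j$, then by (\ref{eq:delta}) the function $\delta$ takes at most $k-1$ non-zero values on $L_j$, so it holds for $L_{j+1}$.

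The distribution of $W(X)$ is determined by the set $L_h\subset[4k]$ and the tables of $\gamma$ on $L_0,\dots,L_{h-1}$, where elements of each $L_j$ are named by their ranks. So there are at most $2^{4k}(2k+1)^{4k^2h}\leq2^{k^5}$ distributions. If $C$ is large, then $m\geq5\log k$, and Lemma \ref{lem:hash} completes the proof.
\end{proof}

\section{Bounds for bit-fixing sources}\label{sec:bit}

\subsection{The colouring}

A bit-fixing source has the form $X=K\cup X'$, where $X'$ is a random subset of a $k$-set $M$ and the \emph{kernel} $K$ is a fixed set disjoint from $M$. The windows used above are now of no help, since there may be many elements of $K$ between any two elements of $M$.

The task of ignoring a common part was also considered by B.~Janzer and O.~Janzer \cite{JJ}. In their work on the Erd\H{o}s--Gy\'arf\'as function, they extend a colouring $f$ to larger sets by discarding the largest element, $Y\mapsto f(Y\setminus\{\max Y\})$, and they iterate this. Doing so in several orders at once allows them to discard the common part of the sets that have to be distinguished. As they point out, the argument breaks down when the common part is large.

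We use similar extended colourings, but in a single order, and take a sum over all subsets $Y$ of $X$ of the appropriate size. Such a sum is a polynomial in the free bits, and the kernel affects only its lower-order terms. This property of sums was used by Pudl\'ak, R\"odl and Sales \cite{PRS} to avoid subcubes whose lowest layers are all monochromatic. We need much more, namely that every value has exponentially small probability, and we can afford only losses that are polynomial in the degree. Letting the number of discarded elements vary is what makes this possible.

The colourings to be extended come from stepping up. For $Y\subset[n]$, let $\delta^0Y$ be its increasing enumeration. If $\delta^jY=(a_1,\dots,a_\ell)$ is strictly monotone, let $\delta^{j+1}Y=(\delta(a_1,a_2),\dots,\delta(a_{\ell-1},a_\ell))$. Call $Y$ \emph{$j$-monotone} if $\delta^0Y,\dots,\delta^jY$ are all defined and strictly monotone. For $|Y|=j+3$, set
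$$f_j(Y)=\begin{cases}1&\text{if $Y$ is $j$-monotone and the two terms of $\delta^{j+1}Y$ are increasing,}\\0&\text{otherwise.}\end{cases}$$

For the rest of the section, let $n$ and $k$ be as in Theorem \ref{thm:main}, with $C$ large. Put
$$h=\log^* n,\qquad d=h+2,\qquad b=2^{13}d^2,\qquad N=b+4,$$
and fix a prime $p$ with $k<p\leq2k$. In particular, $p>2d\geq6$. For $0\leq j<h$ and $0\leq e\leq k$, define
\begin{equation}\label{eq:P}
P_{j,e}(X)=\sum_{T\subset X,\ |T|=j+3}f_j(T)\,\bigl|\{u\in X:u>\max T\}\bigr|^e\in\F_p,
\end{equation}
where $0^0=1$. Let $W(X)$ be the list of all the $P_{j,e}(X)$. With a binomial coefficient in place of the $e$th power, (\ref{eq:P}) would be the sum over $Y\subset X$ of the colouring that discards $e$ elements and then applies $f_j$. The two lists carry the same information, and powers are more convenient.

\subsection{Leading forms}

Given a finite set $\mathcal V$ of variables, let $A=\F_p[\mathcal V]/(v^2:v\in\mathcal V)$. The squarefree monomials form a basis of $A$. For an ideal $I$ generated by $g_1,\dots,g_\ell$, write
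$$\mu(I)=\mu(g_1,\dots,g_\ell)=2^{-|\mathcal V|}\dim(A/I).$$
Adding unused variables does not change $\mu$, and adding generators cannot increase it.

The next lemma collects some standard facts. Part (a) is the usual Hilbert function bound, familiar from the work of Smolensky \cite{Smo}. Part (e) is a special case of the known ranks of inclusion matrices \cite{Wil}.

\begin{lemma}\label{lem:mu}
The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item Let $P_i\in\F_p[\mathcal V]$ have degree at most $d_i$, and let $g_i$ be the image in $A$ of its homogeneous part of degree $d_i$. Then the proportion of points of $\{0,1\}^{\mathcal V}$ at which $P_1,\dots,P_\ell$ all vanish is at most $\mu(g_1,\dots,g_\ell)$.
\item Give the variables real weights, and weight each monomial by the sum of the weights of its variables. Suppose that all monomials of $g_i'$ have weight $w_i$ and all monomials of $g_i-g_i'$ have weight less than $w_i$. Then $\mu(g_1,\dots,g_\ell)\leq\mu(g_1',\dots,g_\ell')$.
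\item $\mu(gg',g_1,\dots,g_\ell)\leq\mu(g,g_1,\dots,g_\ell)+\mu(g',g_1,\dots,g_\ell)$.
\item If two lists of generators use disjoint sets of variables, then the value of $\mu$ on their union is the product of its values on the two lists.
\item If $v_1,\dots,v_w$ are distinct variables and $1\leq w<p$, then $\mu(v_1+\dots+v_w)\leq w^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $E$ be the set of common zeros, and choose a set $\mathcal B$ of monomials forming a basis of $A/(g_1,\dots,g_\ell)$. In $A$, a squarefree monomial of degree $t$ is a linear combination of members of $\mathcal B$ of degree $t$ plus $\sum q_ig_i$, where $q_i$ is homogeneous of degree $t-d_i$. If we replace $g_i$ by $P_i$ and use $v^2=v$ in place of $v^2=0$, this identity remains true up to terms of degree less than $t$. By induction on $t$, every monomial agrees on $E$ with a linear combination of members of $\mathcal B$. The monomials span all functions on $E$, so $|E|\leq|\mathcal B|$.

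(b) The same argument, with induction on the weight, shows that a monomial basis of $A/(g_1',\dots,g_\ell')$ spans $A/(g_1,\dots,g_\ell)$.

(c) In the ring $A'=A/(g_1,\dots,g_\ell)$, multiplication by $g$ maps $A'/(g')$ onto $(g)/(gg')$.

(d) The quotient is a tensor product.

(e) We may assume that $|\mathcal V|=w$. Let $U$ be multiplication by $v_1+\dots+v_w$, and let $U^*$ be its transpose in the monomial basis. In degree $i$, the map $U^*U-UU^*$ is multiplication by $w-2i$. Suppose that $g\neq0$ is homogeneous of degree $i<w/2$ and $Ug=0$. Induction on $t$ gives
$$U(U^*)^{t+1}g=-(t+1)(w-2i+t)(U^*)^tg.$$
For the largest $t\leq i$ with $(U^*)^tg\neq0$, this is a contradiction, since both $t+1$ and $w-2i+t$ lie between $1$ and $w$. So $U$ is injective in degrees below $w/2$. By transposing and taking complements of monomials, it is surjective onto degrees above $w/2$. Its cokernel therefore has dimension $\binom{w}{\lfloor w/2\rfloor}\leq2^w/\sqrt w$.
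\end{proof}

\subsection{The local structure}

A product of $D$ distinct variables has $\mu=1-2^{-D}$, which is too weak for us when $D$ is of order $d$. In contrast, Lemma \ref{lem:mu} shows that the $D$th power of a sum of $w<p$ variables has $\mu\leq D/\sqrt w$. In this subsection we find, inside any set of size about $d^3$, a form which is such a power multiplied by at most three variables.

The reason why three suffice is the following.

\begin{lemma}\label{lem:three}
Let $J\subset[n]$ with $|J|\geq d$. Then there is a largest $j=j(J)\leq h$ for which $J$ is $j$-monotone, and $j<h$. On the $(j+3)$-subsets of $J$, the function $f_j$ is not constant, and there is an $a$ such that $f_j(Y)$ depends only on the $(a+1)$th, $(a+2)$th and $(a+3)$th elements of $Y$.
\end{lemma}

\begin{proof}
The terms of $\delta^iJ$ are less than $\twr_{h-i}(1)$. So if $\delta^hJ$ is defined, then it has at least two terms, all equal to $0$. Hence $j<h$. By (\ref{eq:delta}), the non-monotone sequence $\delta^{j+1}J$ has both an ascent and a descent. So $f_j$ takes both values on sets of $j+3$ consecutive elements of $J$.

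We claim that for each $i\leq j$ there are $a,a'\geq0$ with $a+a'=i$ and a strictly monotone function $\lambda$, defined on all but the first $a$ and last $a'$ elements of $J$, such that every $Y=\{y_1<\dots<y_\ell\}\subset J$ with $\ell>i$ is $i$-monotone and
$$\delta^iY=(\lambda(y_{a+1}),\dots,\lambda(y_{\ell-a'})).$$
The case $i=j$ gives the lemma. For $i=0$, take the identity.

Suppose that the claim holds for some $i<j$ and that $\delta^{i+1}J$ is decreasing. For $u<v$ in the domain of $\lambda$, (\ref{eq:delta}) gives $\delta(\lambda(u),\lambda(v))=\delta(\lambda(u),\lambda(u^+))$, where $u^+$ is the successor of $u$ in $J$. We take this as the new value at $u$, and increase $a'$ by one. If $\delta^{i+1}J$ is increasing, then $\delta(\lambda(u),\lambda(v))$ depends only on $v$, and we increase $a$ by one instead.
\end{proof}

Let $\mathcal P$ be a family of disjoint pairs in $[n]$, with union $U$. Give each pair $\{u<v\}$ its own variable $z$, and put $x_u=z$ and $x_v=-z$. Writing $x_T=\prod_{u\in T}x_u$, define
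$$\varphi_{j,e}(\mathcal P)=\sum_{T\subset U,\ |T|=j+3}f_j(T)\,x_T\Bigl(\sum_{u\in U,\ u>\max T}x_u\Bigr)^e\in A.$$

\begin{lemma}\label{lem:local}
Let $B\subset[n]$ with $|B|=d+6h(b+1)$. Then there are integers $0\leq j<h$, $0\leq e\leq d$ and $0\leq D\leq2d$, and a family of disjoint pairs in $B$, consisting of at most three \emph{inner} pairs and exactly $b$ \emph{outer} pairs, with the following property.

Let $\mathcal P$ consist of all the inner pairs and any of the outer pairs. Let $\zeta$ be the product of the inner variables, and let $Z$ be the sum of the outer variables of $\mathcal P$. Then the terms of $\varphi_{j,e}(\mathcal P)$ divisible by $\zeta$ add up to $\alpha\zeta Z^D$ for some $\alpha\in\F_p\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $J$ have size at least $d$, and let $j=j(J)$. A \emph{box} in $J$ is a sequence $C_1<\dots<C_{j+3}$ of subsets of $J$, each of size $1$ or $2$. Here $C<C'$ means $\max C<\min C'$. The \emph{order} of the box is the number of sets of size $2$. Its \emph{value} is $\sum_Y\pm f_j(Y)$, where $Y$ ranges over the transversals, and the sign has one factor $-1$ for each set of size $2$ whose larger element is used.

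Let $r(J)$ be the largest order of a box with non-zero value. Any two $(j+3)$-subsets of $J$ are connected by steps that move one element to a vacant neighbour in $J$. As $f_j$ is not constant, it follows that $r(J)\geq1$. By Lemma \ref{lem:three}, in a box with non-zero value the sets of size $2$ lie among three consecutive $C_i$. So $r(J)\leq3$. Values of boxes are thus at most $4$ in absolute value, and the non-zero ones remain non-zero in $\F_p$.

For $0\leq i\leq3h$, delete $i(b+1)$ elements from each end of $B$. By the pigeonhole principle, two of these $3h+1$ nested sets, say $J\supset J'$, satisfy $j(J)=j(J')=j$ and $r(J)=r(J')=r$. Fix a box in $J'$ of order $r$ and non-zero value, and let $Q_1<\dots<Q_r$ be its sets of size $2$.

For $|Y|\geq j+3$, let $f(Y)$ be the value of $f_j$ on the first $j+3$ elements of $Y$. Call $V\subset J$ \emph{admissible} if $|V|\geq j+3-r$ and $V$ avoids all the intervals $[\min Q_i,\max Q_i]$. For such $V$, let
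$$\kappa(V)=\sum_Y\pm f(V\cup Y),$$
where $Y$ ranges over the transversals of $Q_1,\dots,Q_r$, with signs as before.

\medskip
\noindent\emph{Claim.} The value $\kappa(V)$ depends only on the numbers of elements of $V$ preceding each of $Q_1,\dots,Q_r$. It is zero if more than $j+3-r$ elements of $V$ precede $Q_r$.

\medskip
\noindent\emph{Proof of Claim.} If more than $j+3-r$ elements precede $Q_r$, then $f$ discards the element chosen from $Q_r$, and the terms cancel in pairs. Otherwise, $\kappa(V)$ is unchanged when we keep only the first $j+3-r$ elements of $V$. Two admissible sets of that size with the same numbers are connected, through admissible sets, by steps that move one element to a vacant neighbour in $J$. Up to sign, each step changes $\kappa$ by the value of a box of order $r+1$ in $J$. This value is zero. $\Box$

\medskip
We now choose the inner pairs. Suppose first that some admissible $V$ with $\kappa(V)\neq0$ has no element between $Q_1$ and $Q_r$. Then the inner pairs are $Q_1,\dots,Q_r$, and we put $V^*=\emptyset$.

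Otherwise, our fixed box has a singleton $\{v\}$ between $Q_1$ and $Q_r$. The $Q_i$ lie among three consecutive sets of the box, so $r=2$ and this singleton is unique. In this case the inner pairs are $Q_1$, $Q_2$ and $\{v,v'\}$, where $v'$ is an element of $J$ to the right of $J'$, and we put $V^*=\{v\}$.

In both cases, form $b$ further disjoint pairs in $J$, each with one element to the left of $J'$ and one to the right. These are the outer pairs.

Let $\kappa_i$ be the common value of $\kappa(V)$ over the admissible $V$ that have $i$ elements before $Q_1$ and whose set of elements between $Q_1$ and $Q_r$ is $V^*$. If there is no such $V$, let $\kappa_i=0$. The $\kappa_i$ are not all zero in $\F_p$, and by the claim they vanish for $i>D_0:=j+3-r-|V^*|$. Hence
$$q(t)=\sum_{i=0}^{D_0}(-1)^i\kappa_i\binom ti$$
is a non-zero polynomial over $\F_p$ of degree at most $d$. Choose $e\in\{0,\dots,d\}$ with $q(D_0+e)\neq0$, and let $D=D_0+e\leq2d$.

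Since $x_u^2=0$ for all $u$, we have
$$\varphi_{j,e}(\mathcal P)=e!\sum_{Y\subset U,\ |Y|=j+3+e}f(Y)x_Y.$$
Sets containing both elements of a pair contribute zero. So the terms divisible by $\zeta$ come from the sets that meet each inner pair exactly once. Summing over the choices in $Q_1,\dots,Q_r$ gives the coefficient $\kappa(V)$, where $V$ is the rest of the set. In the second case above, the sets $V$ containing $v'$ rather than $v$ have $\kappa(V)=0$.

What is left is a choice of $i$ smaller elements and $D-i$ larger elements of outer pairs, for some $i$. The required sum is therefore
$$e!\,\zeta\sum_{i=0}^{D_0}\kappa_i\frac{Z^i}{i!}\cdot\frac{(-Z)^{D-i}}{(D-i)!}=(-1)^D\frac{e!}{D!}\,q(D)\,\zeta Z^D.$$
As $e,D<p$, the coefficient is defined and non-zero.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}

We now apply Lemma \ref{lem:local} in many separate blocks. Between the blocks we leave long runs of free bits. The number of elements of $X$ after a block then acts as a label for that block, and interpolation in the exponent $e$ isolates one block at a time.

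\begin{lemma}\label{lem:fibre}
Let $s$ be a positive integer with $2^{27}N^2s^3\leq k$. For every $(n,k)$-bit-fixing source $X$ and every $\omega$,
$$\Prob(W(X)=\omega)\leq(1-1/256)^s.$$
\end{lemma}

\begin{proof}
Let $w=(2^{13}Ns)^2$. Then $d+6h(b+1)\leq w$ and $2sw\leq k$. So among the free coordinates we can choose sets
$$B_1<S_1<B_2<S_2<\dots<B_s<S_s$$
with $|B_g|=d+6h(b+1)$ and $|S_g|=w$. Let $S=S_1\cup\dots\cup S_s$, and apply Lemma \ref{lem:local} to each $B_g$.

Expose all bits that lie neither in $S$ nor in one of the pairs. Also expose, for each pair, how many of its elements lie in $X$, and call the pair \emph{active} if exactly one does. Call $g$ \emph{good} if all inner pairs and at least $b/2$ outer pairs of $B_g$ are active. These events are independent, and each has probability at least $\frac18\cdot\frac12=\frac1{16}$. Let $\Gamma$ be the set of good indices, and expose all remaining bits of the blocks $B_g$ with $g\notin\Gamma$.

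It suffices to prove that, conditionally on the exposed information,
\begin{equation}\label{eq:goal}
\Prob(W(X)=\omega)\leq(15/16)^{|\Gamma|},
\end{equation}
since the expectation of the right-hand side is at most $(1-1/256)^s$.

The remaining randomness consists of independent uniform bits. There is a bit $y_u$ for each $u\in S$. There is also a bit $z$ for each active pair in a good block; the smaller and larger elements of the pair have indicators $z$ and $1-z$. Let $A$ be the algebra on these variables. For $u\in[n]$, let $x_u\in A$ be the linear part of the indicator of $u\in X$. Thus $x_u$ is $y_u$, $z$, $-z$ or $0$, and
\begin{equation}\label{eq:zerosum}
\sum_{u\in B_g}x_u=0\qquad\text{for every }g.
\end{equation}

Write $L_T=\sum_{u>\max T}x_u$. As a polynomial in the remaining bits, $P_{j,e}$ has degree at most $j+3+e$. The image in $A$ of its part of that degree is
$$\sum_{|T|=j+3}f_j(T)\,x_TL_T^e,$$
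whatever the kernel is. Let $I$ be the ideal generated by these elements, for $j<h$ and $e\leq k$. By Lemma~\ref{lem:mu}(a), the left-hand side of (\ref{eq:goal}) is at most $\mu(I)$. For every polynomial $H\in A[t]$ of degree at most $k$, we have
\begin{equation}\label{eq:H}
\sum_{|T|=j+3}f_j(T)\,x_TH(L_T)\in I.
\end{equation}

Define
$$\sigma_g=\sum_{u\in S_g}y_u,\qquad R_g=\sigma_g+\dots+\sigma_s,\qquad\Delta_g=\prod_{g'\neq g}(R_g-R_{g'}),$$
where $g'$ ranges over $\{1,\dots,s\}$. For $g\in\Gamma$, let $\mathcal P_g$ be the family of active pairs in $B_g$, and let $\zeta_g$, $Z_g$ and $D_g$ be as in Lemma \ref{lem:local} for this family.

\medskip
\noindent\emph{Claim.} $\mu(I)\leq\mu\bigl(\Delta_g^{2N-1}\zeta_gZ_g^{D_g}:g\in\Gamma\bigr)$.

\medskip
\noindent\emph{Proof of Claim.} Consider a set $T$ with $x_T\neq0$. If $\max T\in S$, then by (\ref{eq:zerosum}) the form $L_T$ involves only $y$-variables. Otherwise $\max T\in B_{g'}$ for some $g'$. Then $L_T=R_{g'}+\rho_T$, where $\rho_T$ is the sum of the $x_u$ with $u\in B_{g'}$ and $u>\max T$. This linear form involves at most $b+3$ variables, so $\rho_T^N=0$.

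Fix $g\in\Gamma$, and let $j$ and $e$ be the integers given by Lemma \ref{lem:local} for $B_g$. Let $\pi(t)=\prod_{g'\neq g}(t-R_{g'})$, so that $\pi(R_g)=\Delta_g$, and put
$$H(t)=(t-R_g)^e\sum_{i=N}^{2N-1}\binom{2N-1}{i}\pi(t)^i\bigl(\Delta_g-\pi(t)\bigr)^{2N-1-i}.$$
The degree of $H$ is at most $d+2Ns\leq k$, and its coefficients involve only $y$-variables.

If $\max T\in B_{g'}$ with $g'\neq g$, then $\pi(L_T)$ is a multiple of $\rho_T$, so $H(L_T)=0$. If $\max T\in B_g$, then $\Delta_g-\pi(L_T)$ is a multiple of $\rho_T$. In that case we may extend the sum to all $0\leq i\leq2N-1$ without changing its value, and the binomial theorem gives $H(L_T)=\rho_T^e\Delta_g^{2N-1}$. By (\ref{eq:H}), the ideal $I$ contains
$$\Theta_g=\Delta_g^{2N-1}\sum_{\max T\in B_g}f_j(T)\,x_T\rho_T^e+\sum_{\max T\in S}f_j(T)\,x_TH(L_T).$$

We apply Lemma \ref{lem:mu}(b) three times to the list $(\Theta_g)_{g\in\Gamma}$. Each time, the $y$-variables have weight $0$.
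\begin{itemize}
\item Give each $z$-variable weight $1$. The second sum in $\Theta_g$ has weight at most $j+2$. The first has weight at most $j+3+e$, with equality for the terms with $T\cap S=\emptyset$. We keep only those terms.
\item Give the $z$-variables of each block $B_{g'}$ weight $g'$. The surviving sets $T$ lie in $B_1\cup\dots\cup B_g$, so the weight is at most $g(j+3+e)$, with equality for the terms with $T\subset B_g$. Keeping these leaves $\Delta_g^{2N-1}\varphi_{j,e}(\mathcal P_g)$.
\item Give inner variables weight $1$ and outer variables weight $0$, and keep the terms divisible by $\zeta_g$. By Lemma \ref{lem:local}, this leaves $\Delta_g^{2N-1}\zeta_gZ_g^{D_g}$, up to a non-zero scalar.
\end{itemize}
This proves the claim. $\Box$

\medskip
Every factor in the claim is a product of linear forms, so we can finish using Lemma \ref{lem:mu}. First, $\zeta_g$ is a product of at most three variables and $Z_g$ is a sum of at least $b/2=(64d)^2$ variables. Parts (c) and (e) give
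$$\mu(\zeta_gZ_g^{D_g})\leq\frac78+\frac{2d}{64d}=\frac{29}{32}.$$

Next, write $\Delta_g^{2N-1}=\pm E_g^+E_g^-$, where
$$E_g^+=\prod_{g'>g}(\sigma_g+\dots+\sigma_{g'-1})^{2N-1},\qquad E_g^-=\prod_{g'<g}(\sigma_{g'}+\dots+\sigma_{g-1})^{2N-1}.$$
If the variables in each $S_i$ are given weight $-i$, then part (b) lets us replace $E_g^+$ by a power of $\sigma_g$ with exponent at most $2Ns$. These powers use disjoint sets of variables. So parts (c), (d) and (e) give, for every $\Gamma'\subset\Gamma$,
$$\mu(E_g^+:g\in\Gamma')\leq\bigl(2Ns/\sqrt w\bigr)^{|\Gamma'|}=2^{-12|\Gamma'|}.$$
The same bound holds for the $E_g^-$, using weight $i$ on $S_i$ and powers of $\sigma_{g-1}$. (If a generator is the empty product $1$, then $\mu=0$.)

Finally, apply part (c) to each of the products $E_g^+\cdot E_g^-\cdot\zeta_gZ_g^{D_g}$. This bounds $\mu(I)$ by a sum over partitions $\Gamma=\Gamma^+\cup\Gamma^-\cup\Gamma^0$, according to the factor chosen. In each summand, discard the generators indexed by the smaller of $\Gamma^+$ and $\Gamma^-$. The elements $E_g^\pm$ involve only $y$-variables, while the elements $\zeta_gZ_g^{D_g}$ involve disjoint sets of $z$-variables. By part (d),
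$$\mu(I)\leq\sum_{\Gamma^+,\Gamma^-,\Gamma^0}2^{-12\max(|\Gamma^+|,|\Gamma^-|)}\Bigl(\frac{29}{32}\Bigr)^{|\Gamma^0|}
\leq\Bigl(\frac1{64}+\frac1{64}+\frac{29}{32}\Bigr)^{|\Gamma|}=\Bigl(\frac{15}{16}\Bigr)^{|\Gamma|}.$$
This proves (\ref{eq:goal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $s=\lfloor2^{-9}(k/N^2)^{1/3}\rfloor$ and $m=\lfloor s/1024\rfloor$. We have $N=O(h^2)$ and $k\geq Ch^8$. So for some absolute $c>0$ and all sufficiently large $C$,
$$m\geq ck^{1/3}h^{-4/3}\geq cC^{1/6}k^{1/6}\geq k^{1/6}.$$
By Lemma \ref{lem:fibre}, on every source each value of $W$ has probability at most $\exp(-s/256)\leq2^{-4m}$.

We now count the possible distributions of $W(X)$. Let $\xi_1,\dots,\xi_k$ be the free bits of a source, in order. For each $T$ in (\ref{eq:P}), the indicator of $T\subset X$ is either zero or a product of at most $d$ of the $\xi_i$. The number of elements of $X$ after $T$ is a constant plus $\xi_{i+1}+\dots+\xi_k$, for some $0\leq i\leq k$. So each $P_{j,e}$ is an $\F_p$-linear combination of the functions
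$$(\xi_{i+1}+\dots+\xi_k)^{e'}\prod_{u\in V}\xi_u,\qquad0\leq i,e'\leq k,\quad|V|\leq d.$$
There are at most $(k+1)^{d+2}$ such functions, and they do not depend on the source. Hence the number of distributions is at most
$$p^{h(k+1)^{d+3}}\leq2^{2^{O(h\log k)}}.$$
Since $h\leq k^{1/8}$ and $m\geq k^{1/6}$, this is at most $2^{2^m}$ when $C$ is large. Lemma \ref{lem:hash} provides a function $G$ for which $F=G\circ W$ is the required extractor.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

We have located the end of the logarithmic regime up to a constant power for bit-fixing sources, and up to a factor $(\log^* n)^{o(1)}$ for zero-fixing sources. We have not determined the best exponent in place of the $8$ in Theorem \ref{thm:main}. By Remark \ref{rem:upper} it is at least $1$, and any larger lower bound would separate the two kinds of sources.

Cohen and Shinkar also asked whether the output length jumps from $O(\log k)$ all the way to $\Omega(k)$ at a single threshold. Our results show that such a threshold, if it exists, is $(\log^* n)^{\Theta(1)}$. They do not show that it exists. In particular, we do not know whether $\Omega(k)$ bits can be extracted when $k$ is polynomial in $\log^* n$, even from zero-fixing sources.

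\end{document}
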